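\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SU}{\operatorname{SU}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\to}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
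\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakp}{\mathfrak{p}}

\begin{document}
\title{Frobenius and the nefness of Hodge bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical condition under which a nef line bundle arising from a geometric or rigid variation of Hodge structure fails to be nef modulo every large prime. On a compact quotient of an irreducible bounded symmetric domain of dimension at least two, it applies to every nontrivial Hodge bundle that is not ample. It also yields threefolds whose Picard number is two in every characteristic, with a nef line bundle that loses its nefness at every large prime; this refutes a repair proposed by Langer for his conjecture on reductions of nef line bundles. For quotients of Hodge bundles the loss of nefness is $O(1/p)$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
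\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $L$ be a line bundle on a smooth complex projective variety $Y$. Spread the pair out over a finitely generated $\ZZ$-algebra, and write $(Y_s,L_s)$ for the geometric fiber at a closed point $s$, of characteristic $p$. A property holds for \emph{almost all $s$} if it holds at all closed points of a dense open subset of the base; over a number field, this means at all but finitely many primes. If $L$ is ample, then so is $L_s$ for almost all $s$. On the boundary of the ample cone one may ask:

\begin{question}
\label{question:main}
Suppose $L$ is nef. When is $L_s$ nef for a dense set of closed points $s$?
\end{question}

For the tautological bundle of a semistable vector bundle of degree zero on a curve, this is a problem of Miyaoka \cite[Problem~5.4]{Mi}. It is the counterpart, for positivity, of the weak ordinarity conjecture \cite{MS}, which predicts that Frobenius is bijective on $H^k(Y_s,\calO_{Y_s})$ for a dense set of $s$. Langer conjectured that a nef line bundle is even semiample at a dense set of $s$ \cite[\S5]{La1}, and later found a counterexample \cite[\S8]{La2}; see also \cite{Ke, CKT}. In a footnote to the conjecture, he suggests that it may still hold when the Picard number of the fibers is constant.

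We show that for the nef line bundles supplied by Hodge theory the failure is systematic, and is detected by a numerical condition in characteristic zero. For a variation of Hodge structure $H$, let $E=E(H)$ be its \emph{Hodge bundle}, i.e., the smallest nonzero step of the Hodge filtration, and let $\Lambda=\Lambda(H)$ be the product of the determinants of the proper steps. Both are nef. We write $\nu$ for the numerical dimension of a nef line bundle. A local system is \emph{rigid} if it is irreducible, has trivial determinant, and is isolated in the moduli space of such local systems.

\begin{theorem}
\label{theorem:main}
Let $H$ be an irreducible variation of Hodge structure on a smooth complex projective variety $B$. Suppose that $H$ is a direct summand of either
\begin{enumerate}[\quad\rm(a)]
\item $R^kf_*\CC$, for a smooth projective morphism $f\colon\calX\to B$, or
\item a tensor power of a rigid local system.
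\end{enumerate}
Let $g\colon Y\to B$ be a morphism of smooth projective varieties that is surjective on fundamental groups, and let $L$ be a nef line bundle on $Y$ with a nonzero map $u\colon g^*E\to L$. If
\[
\nu(L\otimes g^*\Lambda)\ >\ \nu(L),
\]
then the following hold for almost all $s$.
\begin{enumerate}[\quad\rm(1)]
\item The line bundle $L_s$ is not nef.
\item If $\nu(L)=\dim Y-1$, then $L_s$ is big.
\item Fix an ample $A$, and let $t(s)$ be the least $t\ge0$ with $L_s+tA_s$ nef. Then $t(s)\ge c/p^m$, and if $u$ is surjective, $t(s)\le C/p$. Here $c,C,m$ are positive and independent of $s$.
\end{enumerate}
\end{theorem}

No ordinarity hypothesis is made, and no congruence condition is imposed on $p$. The numerical hypothesis cannot be dropped, see Example~\ref{example:sharp}. The smallest case of the theorem already rules out the repair of Langer's conjecture:

\begin{theorem}
\label{theorem:surface}
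Let $X$ be a smooth complex projective surface with $K_X$ ample and $c_1^2=3c_2$. On the threefold $Y=\PP(\Omega_X)$, the line bundle $L=\calO_Y(3)\otimes K_X^{-1}$ is nef and not big, while $L_s$ is big and not nef for almost all $s$.

If $X$ is a fake projective plane, then $Y$ and almost all $Y_s$ have Picard number two.
\end{theorem}

For Hodge bundles on irreducible locally symmetric varieties, Question~\ref{question:main} has a complete answer. Let $G_\RR$ be a real form of a simply connected simple complex group $G$, whose symmetric space $D$ is Hermitian, and let $\Gamma$ be a torsionfree cocompact lattice in $G_\RR$. Each irreducible representation of $G$ defines a variation of Hodge structure on $X=\Gamma\backslash D$.

\begin{theorem}
\label{theorem:symmetric}
Suppose $\dim D\ge2$, and let $E$ be the Hodge bundle of a nontrivial irreducible representation of $G$. Then either $E$ is ample, or $E_s$ fails to be nef for almost all $s$.

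In particular, if $D$ has rank at least two, then $\Omega_X$ is nef, while $\Omega_{X_s}$ fails to be nef for almost all $s$.
\end{theorem}

This includes the nonarithmetic ball quotients and the two exceptional domains. Away from locally symmetric varieties, it suffices to compare two integers:

\begin{theorem}
\label{theorem:families}
Let $H$ be as in Theorem~\ref{theorem:main}. Let $d$ be the generic rank of the differential of its period map, and let $h$ be the rank of the graded piece of the Hodge filtration adjacent to $E$. If $d>h$, then $E_s$ fails to be nef for almost all $s$.

In particular, this conclusion holds for the Hodge bundle of an abelian scheme over $B$ whose number of moduli exceeds its relative dimension.
\end{theorem}

Special cases of these results are known for Shimura varieties that parametrize abelian varieties. Moret-Bailly's supersingular pencils \cite{MB} show that the Hodge bundle of a Siegel variety is not nef in any positive characteristic; see \cite{Al, CG} for refinements. Positivity of automorphic bundles modulo $p$ is studied in \cite{BGKS, Ya}, and for Picard modular surfaces Theorem~\ref{theorem:surface} overlaps with that work. These arguments use the special strata of the reduction, or its Hasse invariants \cite{GK}. What is new here, as far as we know, is a criterion for arbitrary geometric or rigid variations, with a proof that needs no description of the reduction.

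The proof grew out of the work of Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ}. They show, for smooth hypersurfaces and complete intersections, and for elliptic curves, that Frobenius is injective into the cohomology of a thickening of order independent of $p$. The principle, which goes back to Igusa \cite{Ig} and Ogus \cite{Og}, see also \cite{BS}, is that boundedly many derivatives suffice to detect a Frobenius map. We use it in the form of Lemma~\ref{lemma:derivatives}: a horizontal map out of $H_s$ cannot vanish on a fixed subsheaf from characteristic zero. Frobenius provides a nonzero horizontal map $H_s\to L_s^q$ with $q$ a power of $p$, and restricting it to a sufficiently positive subsheaf makes $L_s$ big. In Theorem~\ref{theorem:surface} one could take the kernel of $E\to\calO_{\PP(E)}(1)$, and obtain a section of $\calO_{\PP(E)}(q+1)\otimes\det E^{-1}$. The bound $t(s)\le C/p$ plays the role of the uniform bounds in \cite{BBLSZ}.

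\begin{remark}
We do not settle Question~\ref{question:main} for line bundles on surfaces, which includes Miyaoka's problem in rank two. Nor do our results bear on the weak ordinarity conjecture.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Projective bundles parametrize quotients, and line bundles are written additively in intersection products. For $L$ nef and $A$ ample, $\nu(L)$ is the largest $j$ with $L^j\cdot A^{\dim Y-j}>0$. Models are taken over an integral base that is smooth over $\ZZ$, which we enlarge and shrink finitely many times without comment. We use $F$ for the absolute Frobenius of $Y_s$. A pullback under $F$ carries a canonical connection, for which pullbacks of maps are horizontal.

Variations of Hodge structure are complex and polarizable; we regard them as algebraic bundles with a flat connection $\nabla$ and a filtration $\Fil^\bullet$. The associated graded $\gr H$ has a Higgs field $\theta$, and $E(H)$ is both a subbundle of $H$ and a quotient of $\gr H$ with zero Higgs field. Up to positive constants, the curvature of the Hodge metric in a tangent direction $\eta$ satisfies
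\begin{equation*}
\label{equation:curvature}
\langle\Theta_E(\eta,\bar\eta)v,v\rangle=\|\theta_\eta v\|^2
\qquad\text{and}\qquad
\Theta_\Lambda(\eta,\bar\eta)=\|\theta_\eta\|^2,
\tag{$*$}
\end{equation*}
see \cite{Gr}. In particular, $E$ and $\Lambda$ are nef.

\begin{lemma}
\label{lemma:derivatives}
Let $H$ be an irreducible flat bundle on a smooth complex projective variety $Y$, and let $S$ be a nonzero coherent subsheaf. For almost all $s$, every nonzero horizontal map from $H_s$ to a vector bundle with connection has nonzero restriction to $S_s$.
\end{lemma}

\begin{proof}
The generic fiber of $S$ and its iterated derivatives span a $\nabla$-stable subspace of the generic fiber of $H$. The corresponding saturated subsheaf is a flat subbundle, and so equals $H$. Hence, on some dense affine open set $U$, the bundle $H$ has a basis of sections of the form
\[
\nabla_{\partial_1}\cdots\nabla_{\partial_j}(e),
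\]
with $e$ a section of $S$ and the $\partial_i$ vector fields. This remains a basis on $U_s$ for almost all $s$, and a horizontal map that kills $S_s$ kills it.
\end{proof}

The following is a weak form of the periodicity of Lan, Sheng, and Zuo \cite{LSZ}.

\begin{definition}
An irreducible variation $H$ on $Y$ is \emph{periodic} if there are irreducible variations $H_1=H,\ H_2,\dots,H_m$ such that, for almost all $s$, there exist a permutation $\sigma$ of $\{1,\dots,m\}$, depending on $s$, and horizontal surjections
\[
H_{\sigma(i),s}\to F^*E(H_i)_s\qquad\text{ for }1\le i\le m.
\]
\end{definition}

Periodicity is preserved under pullback by a morphism that is surjective on fundamental groups, since the $H_i$ remain irreducible.

\begin{lemma}
\label{lemma:periodic}
A variation $H$ on $B$ as in Theorem~\ref{theorem:main} is periodic.
\end{lemma}

\begin{proof}
The base of the model is smooth over $\ZZ$, so the model provides a lift of $B_s$ to the Witt vectors of length two. Let $C^{-1}$ be the inverse Cartier transform for this lift, precomposed with base change by the Frobenius of the ground field. By \cite[Theorem~2.8]{OV}, it is an exact and fully faithful functor from Higgs bundles on $B_s$ that are nilpotent of level less than $p$ to flat bundles on $B_s$. It takes a bundle $W$ with zero Higgs field to $F^*W$, and it commutes with tensor products when the levels have sum less than $p$.

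We claim that $H$ is a summand of a variation $M$ such that
\begin{equation}
\label{equation:fixed}
C^{-1}(\gr M_s)\ \cong\ M_s\qquad\text{ for almost all }s.
\end{equation}
In case (a), take $M=R^kf_*\CC$. Then \eqref{equation:fixed} says that relative de Rham cohomology is a Fontaine module for large $p$, which is \cite[Theorem~4.17]{OV}; see also \cite[Theorem~6.2]{Fa}.

In case (b), suppose $H$ is a summand of $V^{\otimes k}$ with $V$ rigid of rank $r$. There are finitely many rigid local systems of rank $r$, and each underlies a variation of Hodge structure \cite[Lemma~4.5]{Si}. Esnault and Groechenig prove that, for almost all $s$, the functor $C^{-1}\circ\gr$ permutes their reductions \cite[\S\S3--4]{EG}; see also \cite[\S9.3]{Es}. Their direct sum $N$ thus satisfies \eqref{equation:fixed}, and so does $M=N^{\otimes k}$. This proves the claim.

By \cite[Proposition~1.13]{De}, one has $M\cong\bigoplus H_i^{\oplus a_i}$ as flat bundles, and $\gr M\cong\bigoplus(\gr H_i)^{\oplus a_i}$ as Higgs bundles, for pairwise nonisomorphic irreducible variations $H_1=H,\dots,H_m$ and positive integers $a_i$. The spaces
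\[
\Hom_\nabla(H_i,H_j)\qquad\text{and}\qquad\Hom_\theta(\gr H_i,\gr H_j)
\]
have dimension one if $i=j$ and are zero otherwise; for the second, use Simpson's correspondence \cite[\S1]{Si}. By generic base change, the same holds on $B_s$ for almost all $s$. Thus the $H_{i,s}$ are indecomposable and pairwise nonisomorphic, and so are the flat bundles $C^{-1}(\gr H_{i,s})$. Applying the Krull--Schmidt theorem to \eqref{equation:fixed}, we obtain a permutation $\sigma$ with
\[
C^{-1}(\gr H_{i,s})\ \cong\ H_{\sigma(i),s}.
\]
The required surjections are the images under $C^{-1}$ of the maps $\gr H_{i,s}\to E(H_i)_s$.
\end{proof}

The last lemma produces the subsheaf to which Lemma~\ref{lemma:derivatives} will be applied. All positivity arguments in its proof take place in characteristic zero.

\begin{lemma}
\label{lemma:big}
Let $Y$ be a smooth complex projective variety of dimension $n$, with an ample line bundle $A$ and a nef line bundle $L$ such that $L^n=0$. Suppose a vector bundle $H$ has a subsheaf whose first Chern class has positive intersection with $L^{n-1}$.

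Then there exist a nonzero subsheaf $S\subseteq H$ and an integer $b$ with the following property for almost all $s$: if $q\ge1$ and $\Hom(S_s,L_s^{\otimes q})\neq0$, then $aL_s-A_s$ is effective for some integer $a$ with $0<a\le bq$.
\end{lemma}

\begin{proof}
Write $\deg W=c_1(W)\cdot L^{n-1}$. The degrees of the subsheaves of $H$ are integers, and are bounded above since $H$ embeds in a direct sum of copies of an ample line bundle. Among the subsheaves of maximal degree, choose $S$ of minimal rank $r$. Every nonzero torsionfree quotient $Q$ of $S$ then satisfies
\begin{equation}
\label{equation:quotients}
\deg Q\ \ge\ 1.
\end{equation}
Set $P=\Proj\Sym S$, with projection $\pi\colon P\to Y$ and tautological class $\xi$. We omit $\pi^*$ from the notation. Fix an ample $A_0$ such that $S\otimes A_0$ is globally generated; then $\xi+A_0$ is nef.

Let $Z\subseteq P$ be a closed subvariety that dominates $Y$. Write $\dim Z=n+k$, and let $e\ge1$ be the $\xi$-degree of a general fiber of $Z\to Y$. We first prove that
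\begin{equation}
\label{equation:positive}
\xi^{k+1}\cdot L^{n-1}\cdot Z\ >\ 0.
\end{equation}
For rational $\epsilon>0$, the class $A_\epsilon=L+\epsilon A_0$ is ample. If $Q$ is as above, then $c_1(Q)+(\rank Q)A_0$ is effective, so its intersection with $A_\epsilon^{n-1}$ is at least its intersection with $L^{n-1}$. By \eqref{equation:quotients}, the slope of $Q$ with respect to $A_\epsilon$ is therefore at least
\[
\delta_\epsilon\ =\ \frac1r-(A_\epsilon^{n-1}-L^{n-1})\cdot A_0.
\]
Let $C$ be a general complete intersection curve of large degrees, of class $\ell A_\epsilon^{n-1}$; if $n=1$, take $C=Y$. By the Mehta--Ramanathan theorem \cite[Theorem~7.2.1]{HL}, applied to the Harder--Narasimhan factors of $S$, every quotient bundle of $S|_C$ has slope at least $\ell\delta_\epsilon$. Hence $\xi-\ell\delta_\epsilon\phi$ is nef on $\PP(S|_C)$, where $\phi$ is the class of a fiber \cite[\S6.4]{Laz}. Intersecting its $(k+1)$-st power with $Z\cap\pi^{-1}(C)$, and dividing by $\ell$, gives
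\[
\xi^{k+1}\cdot A_\epsilon^{n-1}\cdot Z\ \ge\ (k+1)\,e\,\delta_\epsilon.
\]
As $\epsilon$ tends to $0$, the right hand side tends to $(k+1)e/r$. This proves \eqref{equation:positive}.

Next, $\xi+jL$ is big on $Z$ for $j\gg0$. Indeed, it is the difference of the nef classes $N=\xi+A_0+jL$ and $A_0$, so by Siu's criterion \cite[Theorem~2.2.15]{Laz} it suffices that
\[
\big(N^{n+k}-(n+k)\,N^{n+k-1}\cdot A_0\big)\cdot Z\ >\ 0.
\]
Since $L^n=0$, this is a polynomial in $j$ of degree at most $n-1$. The coefficient of $j^{n-1}$ is
\[
\binom{n+k}{n-1}\Big((\xi+A_0)^{k+1}-(k+1)(\xi+A_0)^k\cdot A_0\Big)\cdot L^{n-1}\cdot Z
\ =\ \binom{n+k}{n-1}\,\xi^{k+1}\cdot L^{n-1}\cdot Z,
\]
where we used $A_0^2\cdot L^{n-1}=0$. It is positive by \eqref{equation:positive}. Consequently, $Z$ carries a nonzero section $\tau$ of $a\xi+a'L-A$, for some positive integers $a,a'$.

Apply this to the component of $P$ that dominates $Y$, then to the dominating components of the zero locus of $\tau$, and so on. Dimensions drop at each step. We obtain finitely many subvarieties $Z_i$, sections $\tau_i$ of $a_i\xi+a_i'L-A$ on $Z_i$, and a dense open set $U\subseteq Y$ with
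\begin{equation}
\label{equation:cover}
\pi^{-1}(U)\ \subseteq\ \bigcup_i\big(Z_i\smallsetminus\{\tau_i=0\}\big).
\end{equation}
Set $b=\max(a_i+a_i')$. For almost all $s$, the inclusion \eqref{equation:cover} holds on the fiber, $U_s$ is dense in $Y_s$, and $S_s$ is locally free outside codimension two.

Now consider a nonzero map $S_s\to L_s^{\otimes q}$. On an open set $V\subseteq Y_s$ whose complement has codimension at least two, it is a surjection onto $L_s^{\otimes q}(-\Delta)$, with $\Delta$ effective. This defines a section $\iota\colon V\to P_s$ with $\iota^*\xi=qL_s-\Delta$. By \eqref{equation:cover}, there is an $i$ such that $\iota$ factors through $Z_{i,s}$ and $\iota^*\tau_i\neq0$. As $Y_s$ is normal, $\iota^*\tau_i$ gives a nonzero section of $(a_iq+a_i')L_s-A_s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variations of Hodge structure}
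%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:periodic}, the variation $g^*H$ is periodic; rename it $H$. Let $H_1=H,\dots,H_m$ be as in the definition, with Hodge bundles $E_i$.

Suppose first that $u$ is surjective. Choose $C$ such that each $H_i\otimes A^{\otimes C}$ is globally generated; this persists for almost all $s$. The surjections
\[
H_{\sigma(1),s}\to F^*E_{1,s}\to L_s^{\otimes p}
\]
show that $pL_s+CA_s$ is globally generated, so $t(s)\le C/p$.

For the other assertions, set $n=\nu(L)+1$; the hypothesis gives $n\le\dim Y$. Replace $Y$ by a general complete intersection of dimension $n$ of members of a very ample multiple of $A$. In the situation of (2), this leaves $Y$ unchanged. The map $u$ remains nonzero, and $H$ remains periodic by the Lefschetz theorem. A lower bound for $t(s)$ on the new variety gives one on the old.

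We now have $L^n=0$ and $L^{n-1}\cdot A\ge1$, while $L+\Lambda$ is nef and big. By Kodaira's lemma,
\[
L^{n-1}\cdot\Lambda\ =\ L^{n-1}\cdot(L+\Lambda)\ >\ 0.
\]
Some step of the Hodge filtration thus has positive degree against $L^{n-1}$. Let $S\subseteq H$ and $b$ be given by Lemma~\ref{lemma:big}. Take $s$ for which that lemma holds, $u_s$ is nonzero, the permutation $\sigma$ exists, and Lemma~\ref{lemma:derivatives} holds for $S\subseteq H$ and for each $E_i\subseteq H_i$.

Set $i_j=\sigma^j(1)$ and $u_0=u_s$. Given a nonzero map $u_j\colon E_{i_j,s}\to L_s^{\otimes p^j}$, form the composition
\[
v_{j+1}\colon H_{i_{j+1},s}\to F^*E_{i_j,s}\xrightarrow{\ F^*u_j\ }L_s^{\otimes p^{j+1}}.
\]
Both maps are horizontal. The first is surjective, and the second is nonzero since $F$ is faithfully flat. By Lemma~\ref{lemma:derivatives}, the restriction $u_{j+1}$ of $v_{j+1}$ to $E_{i_{j+1},s}$ is nonzero, and the construction continues.

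Since $\sigma$ is a permutation, $i_j=1$ for some $j$ with $1\le j\le m$. With $q=p^j$, we have found a nonzero horizontal map
\[
v_j\colon H_s\to L_s^{\otimes q}.
\]
Its restriction to $S_s$ is nonzero by Lemma~\ref{lemma:derivatives}. By Lemma~\ref{lemma:big}, the class $aL_s-A_s$ is effective for some $a$ with $0<a\le bp^m$. So $L_s$ is big, which proves (2).

Finally, suppose $L_s+tA_s$ is nef, with $0\le t\le1$. Intersection numbers agree on $Y$ and $Y_s$, so
\[
0\ \le\ (L+tA)^{n-1}\cdot(aL-A)\ \le\ a\,t\,(L+A)^n-1,
\]
using $L^n=0$ and $L^{n-1}\cdot A\ge1$. Hence $t\ge c/p^m$, where $1/c=b(L+A)^n$. This proves (1), and completes the proof of (3).
\end{proof}

When the numerical hypothesis fails, the answer can depend on the prime. The next example is a known one, compare \cite[\S5]{La1} and \cite[\S4]{CKT}; we explain it in the present terms.

\begin{example}
\label{example:sharp}
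Let $Y$ be a compact Shimura surface attached to a totally indefinite quaternion division algebra over a real quadratic field. The first cohomology of its universal abelian scheme is a sum of copies of two variations $H_1,H_2$ of rank two, one for each real place. Their Hodge bundles satisfy $L_1^2=L_2^2=0$ and $L_1\cdot L_2>0$. As $\Lambda(H_1)=L_1$, the numerical hypothesis of Theorem~\ref{theorem:main} fails for $H=H_1$ and $L=L_1$.

If $p$ splits in the quadratic field, Frobenius preserves each $H_i$, giving a surjection $H_{1,s}\to L_s^{\otimes p}$. Pull it back to a smooth projective curve mapping to $Y_s$. Either it is nonzero on $L_s$, and then $(p-1)\deg L_s\ge0$, or it induces an isomorphism $H_{1,s}/L_s\cong L_s^{\otimes p}$, and then $(p+1)\deg L_s=0$. Thus $L_s$ is nef.

If $p$ is inert, Frobenius exchanges the $H_i$. By Lemma~\ref{lemma:derivatives}, the class $pL_{1,s}-L_{2,s}$ is effective for almost all such $s$. It has negative intersection with $L_s$, which is therefore not nef.
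\end{example}

\begin{example}
Let $(Y,L)$ satisfy Theorem~\ref{theorem:main}, and let $A$ be ample. The tautological bundle on $\PP(L\oplus A)$ is nef and big, and restricts to $L$ on a section. So it fails to be nef for almost all $s$. With $Y$ as in the last assertion of Theorem~\ref{theorem:surface}, this is a fourfold whose Picard number is three in almost every fiber.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of varieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The numerical hypothesis can be read off from curvature. If a line bundle has a smooth semipositive curvature form, its numerical dimension is the largest rank of that form at a point.

The Hodge metric identifies a point of $\PP(E)$ with a line $\CC v$ in a fiber of $E$, namely the orthogonal complement of the kernel of the quotient map. The Chern connection splits the tangent space at this point into vertical and horizontal parts. These are orthogonal for the curvature form of $\calO_{\PP(E)}(1)$. That form is positive on the vertical part and, by \eqref{equation:curvature}, is a positive multiple of $\eta\mapsto\|\theta_\eta v\|^2$ on the horizontal part.

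\begin{proof}[Proof of Theorem~\ref{theorem:families}]
Take $Y=\PP(E)$ and $L=\calO_Y(1)$, and set $r=\rank E$. The map $\eta\mapsto\theta_\eta v$ takes values in a space of dimension $h$, so
\[
\nu(L)\ \le\ r-1+h.
\]
By \eqref{equation:curvature}, the kernel of the curvature form of $L\otimes\Lambda$ consists of the horizontal vectors $\eta$ with $\theta_\eta=0$. Hence $\nu(L\otimes\Lambda)=r-1+d$. If $d>h$, Theorem~\ref{theorem:main} applies.

For an abelian scheme $f\colon\calX\to B$, let $H_i$ range over the distinct irreducible summands of $R^1f_*\CC$ with nonconstant period map, and let $d_i,h_i$ be the corresponding integers. The number of moduli is at most $\sum d_i$. Since $h_i$ is the rank of $H_i^{0,1}$, the relative dimension is at least $\sum h_i$. So $d_i>h_i$ for some $i$, and $E(H_i)$ is a direct summand of $f_*\Omega^1_{\calX/B}$.
\end{proof}

The inequality $d>h$ cannot be weakened to $d\ge h$: in Example~\ref{example:sharp} one has $d=h=1$.

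%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locally symmetric varieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $D=G_\RR/K$, and let $\frakp^+\oplus\mathfrak{k}_\CC\oplus\frakp^-$ be the Harish-Chandra decomposition of the Lie algebra of $G$. We recall the variation $H$ attached to an irreducible representation $V$ of $G$, see \cite{Zu}. Its Hodge decomposition is the weight decomposition of $V$ under the center of $K$. The holomorphic tangent space of $D$ at the base point is $\frakp^-$, and $\theta$ is the action of $\frakp^-$ on $V$. The fiber of $E$ is the irreducible $K$-module $W$ of vectors killed by $\frakp^+$. The Borel density theorem shows that $H$ is irreducible.

\begin{proof}[Proof of Theorem~\ref{theorem:symmetric}]
We first check condition (b) of Theorem~\ref{theorem:main}. The determinant of $V$ is trivial, so $V$ is rigid provided $H^1(\Gamma,\End^0V)=0$, where $\End^0$ denotes endomorphisms of trace zero.

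If $D$ has rank at least two, then $H^1(\Gamma,V')=0$ for every nontrivial irreducible representation $V'$ of $G$, by Raghunathan's theorem \cite{Ra}. By Schur's lemma, $\End^0V$ has no trivial summand, so $V$ is rigid. If $D$ has rank one, then $G_\RR=\SU(n,1)$ with $n\ge2$. The standard representation is rigid by Weil's theorem \cite{We}, and $V$ is a summand of one of its tensor powers.

Since $V$ is nontrivial, $\theta\neq0$. The curvature form of $\Lambda$ is invariant, semipositive, and nonzero, and $K$ acts irreducibly on $\frakp^-$. So this form is positive, and $\Lambda$ is ample. Consider
\[
\Sigma\ =\ \big\{\,\text{lines }\CC v\subseteq W\ \big|\ \eta\cdot v=0\text{ for some nonzero }\eta\in\frakp^-\big\}.
\]
If $\Sigma$ is empty, then $E$ is Griffiths positive by \eqref{equation:curvature}, and hence ample.

Suppose $\Sigma$ is nonempty. It is closed and stable under $K_\CC$, so it contains the orbit of the highest weight line, which is the unique closed orbit. Under the identification of lines with quotients, this orbit corresponds to the closed $K_\CC$-orbit in $\PP(W)$. Let $Y\subseteq\PP(E)$ be the associated bundle of flag varieties over $X$, and let $L$ be the restriction of $\calO_{\PP(E)}(1)$. Then $Y$ is smooth and projective, and $\pi_1(Y)=\pi_1(X)$.

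The Chern connection of $E$ comes from the invariant connection on the $K$-bundle $G_\RR\to D$, so its horizontal vectors at points of $Y$ are tangent to $Y$. By the definition of $\Sigma$, the curvature form of $L$ is degenerate at every point of $Y$, i.e., $\nu(L)<\dim Y$. On the other hand, $L$ is nef and relatively ample, so $L\otimes\Lambda$ is ample. Theorem~\ref{theorem:main} shows that $L_s$ fails to be nef for almost all $s$, and so does $E_s$.

For the adjoint representation, $W=\frakp^+$ and $E=\Omega_X$. If $D$ has rank at least two, there are strongly orthogonal noncompact positive roots $\alpha,\beta$. The root vectors $e_\alpha\in\frakp^+$ and $e_{-\beta}\in\frakp^-$ commute, so $\Sigma$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surface}]
By Yau's theorem \cite{Yau}, $X$ is a quotient of the complex $2$-ball. Nefness and bigness can be tested on a finite cover, in each fiber. For the first assertion, Selberg's lemma thus allows us to assume that $X=\Gamma\backslash D$ with $\Gamma\subset\SU(2,1)$.

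The standard representation or its dual gives a rigid variation $H$ of rank three, with $E$ of rank two, such that $\theta$ identifies the tangent bundle with $\mathcal{H}om(E,H/E)$. Here $\Lambda=\det E$ and $H/E\cong\Lambda^{-1}$. Hence
\[
\Omega_X\cong E\otimes\Lambda,\qquad K_X\cong\Lambda^{\otimes3},
\]
and $L$ is the third power of the tautological bundle of $\PP(E)=Y$. In particular, $L$ is nef, and $L\otimes\Lambda$ is ample. One computes
\[
L^3\ =\ 9(c_1^2-3c_2)\ =\ 0\qquad\text{and}\qquad L^2\cdot K_X\ =\ 3c_1^2\ >\ 0,
\]
so $\nu(L)=2$. Parts (1) and (2) of Theorem~\ref{theorem:main}, applied to $\calO_{\PP(E)}(1)$, give the first assertion.

Lastly, let $X$ be a fake projective plane, i.e., a surface of general type with the Betti numbers of $\PP^2$; the first example is due to Mumford \cite{Mu}. Then $K_X$ is ample and $c_1^2=3c_2=9$. We have $b_2(Y)=2$, so $b_2(Y_s)=2$ by smooth and proper base change. The classes of $L_s$ and $K_{X_s}$ are independent, and therefore $Y_s$, like $Y$, has Picard number two.
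\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
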